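\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Basic sets by averaging]{Basic sets for symmetric groups by averaging over Young subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C30; Secondary 05E10, 05A17}
\keywords{Character tables, basic sets, Young subgroups, determinants, Cartan matrices, $k$-Schur functions.}

\begin{abstract}
Bessenrodt and Olsson showed that the irreducible characters of $S_n$ labelled by a lexicographic initial segment of partitions form a basic set on the classes with the same labels, and they evaluated the determinant of the corresponding submatrix of the character table. We obtain both assertions in a few lines by averaging characters over Young subgroups. The proof applies to every set of partitions closed under splitting parts. We also give short proofs of their results on complementary submatrices and Cartan matrices, and settle two points which they left open.
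\end{abstract}

\maketitle

\section{Introduction}

A set of irreducible characters of a finite group is a basic set on a collection of conjugacy classes if the restrictions to these classes form a $\Z$-basis for the span of all restricted characters. The notion comes from modular representation theory. For the regular classes of the symmetric groups, basic sets and the associated determinants were studied in \cite{KOR,O,BOS}.

Bessenrodt and Olsson \cite{BO} found basic sets of another kind. Their main theorem \cite[Theorem 3.3]{BO} says that, for any partition $\al$ of $n$, the characters $\chi^\la$ with $\la<\al$ in lexicographic order are a basic set on the classes of cycle type $\mu<\al$, and that
$$\det(\chi^\la_\mu)_{\la,\mu<\al}=\prod_{\mu<\al}a_\mu\:,$$
where $a_\mu$ is the product of the parts of $\mu$. Their proof starts in the opposite corner of the character table. They treat the partitions $\ge\al$ by means of permutation characters, and carry the result across with column orthogonality, Jacobi's theorem on minors and a determinantal criterion for basic sets. Two different evaluations of the determinant of the whole table then finish the calculation.

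None of these steps is needed. The average of $\chi^\la$ over a Young subgroup $S_\nu$ is an integer, and these integers form a unitriangular matrix. Moreover, $S_\nu$ meets only classes of type $\le\nu$, and the proportion of its elements of type $\nu$ is $1/a_\nu$. So averaging is a triangular column operation which stays within the columns $\mu<\al$ and makes the submatrix unitriangular. Both halves of the theorem can then be read off.

The averaging identity is classical. Up to scaling, it is the identity by which James evaluates the determinant of the whole table \cite[Section 6]{J}, a result quoted in the original proof. Its symmetric function form underlies a referee's remark, recorded in \cite[Remark 6.2]{BO}, on a determinant for $k$-bounded partitions. Our contribution is to restrict the identity to a set of columns while keeping all the rows, which gives the basic set together with the determinant. The other familiar factorization of the table, through permutation characters, has been applied to submatrices in \cite[(5.115)]{K}, \cite[Theorem 20]{EFP} and \cite[Theorem 3.1]{BO}; see also \cite[Section 6]{L} for triangular factorizations and nonvanishing of minors. We use this second factorization only for the companion results.

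The paper is arranged as follows. Section~\ref{sec:prelim} contains the linear algebra, including a proof without determinants of the duality for basic sets in \cite{BO}. In Section~\ref{sec:tables} we prove the main theorem, for all sets of partitions closed under splitting parts, and then its companions. The main theorem uses only Lemma~\ref{lem:tri} and the unitriangularity in Young's rule. The last two sections are not needed for it. Section~\ref{sec:arith} supplies a combinatorial proof asked for in \cite{BO}, and Section~\ref{sec:kschur} proves the observations on $k$-Schur functions with which that paper ends.

\section{Basic sets and complementary submatrices}\label{sec:prelim}

Some rows of a matrix form a \emph{basic set} if they are a $\Z$-basis for the $\Z$-span of all its rows. Expanding all rows in this basis gives the \emph{decomposition matrix} $D$, and $D^tD$ is the \emph{Cartan matrix}.

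Let $A$ be a square matrix indexed by a finite totally ordered set $P$, and let $Q\subseteq P$. We write $\bar A_Q$ for the submatrix with all rows and with columns in $Q$, and $A_Q$ for the submatrix with rows and columns in~$Q$. An empty matrix has determinant~$1$.

\begin{lemma}\label{lem:tri}
Suppose that $\bar A_Q=\bar L_QY$, where $L$ is an integral (upper or lower) unitriangular matrix indexed by $P$, and $Y$ is invertible. Then $A_Q=L_QY$, $\det A_Q=\det Y$, and the rows of $A_Q$ are a basic set for $\bar A_Q$.
\end{lemma}

\begin{proof}
The rows in $Q$ give $A_Q=L_QY$. The matrix $L_Q$ is again unitriangular, so it has determinant $1$ and an integral inverse. Hence $\det A_Q=\det Y\ne0$, and $\bar A_Q=(\bar L_QL_Q^{-1})A_Q$ expresses every row as an integral combination of the independent rows of $A_Q$.
\end{proof}

The next statement is the duality of \cite[Theorem 2.4 and Corollary 2.5]{BO}. We shall not use it, but it too has a short proof. Permuting rows or columns of $A$ keeps $A^tA$ diagonal, so the block form below covers any pair of complementary square submatrices. We write $E$ for an identity matrix.

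\begin{prop}\label{prop:dual}
Let $A=\left(\begin{smallmatrix}A_1&B_2\\B_1&A_2\end{smallmatrix}\right)$ be an invertible complex matrix with $A_1,A_2$ square and $A^tA$ diagonal. The rows of $A_1$ are a basic set for the left block column if and only if the rows of $A_2$ are a basic set for the right one. In this case $B_1=\hat DA_1$ and $B_2=-\hat D^tA_2$ for an integral matrix $\hat D$, and the Cartan matrices are $E+\hat D^t\hat D$ and $E+\hat D\hat D^t$.
\end{prop}

\begin{proof}
If $B_1=\hat DA_1$, then $A_1$ is invertible, because the columns of $A$ are independent. So the rows of $A_1$ are a basic set exactly when $B_1=\hat DA_1$ with $\hat D$ integral, and likewise for $A_2$. Given such a $\hat D$, we have
$$0=A_1^tB_2+B_1^tA_2=A_1^t(B_2+\hat D^tA_2)\:,$$
whence $B_2=-\hat D^tA_2$. The converse is symmetric, and the Cartan matrices are as stated by definition.
\end{proof}

\section{Submatrices of the character table of $S_n$}\label{sec:tables}

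Let $P(n)$ be the set of partitions of $n$, with parts written in decreasing order. We order it lexicographically, from $(1^n)$ up to $(n)$. If $\mu$ has $m_i(\mu)$ parts equal to $i$, put
$$a_\mu=\prod_i i^{m_i(\mu)},\qquad b_\mu=\prod_i m_i(\mu)!\:,$$
so that $z_\mu=a_\mu b_\mu$ is the centralizer order for the cycle type $\mu$. For $Q\subseteq P(n)$, put $a_Q=\prod_{\mu\in Q}a_\mu$ and $b_Q=\prod_{\mu\in Q}b_\mu$. The character table is $X=(\chi^\la_\mu)$, with the characters $\chi^\la$ as rows.

We say that $\mu$ \emph{refines} $\nu$ if it arises from $\nu$ by splitting some parts, possibly none; this implies $\mu\le\nu$. A set $Q\subseteq P(n)$ is \emph{closed} if it contains all refinements of its elements. In particular, $\{\mu\mid\mu<\al\}$ is closed for every $\al$.

Let $\xi^\nu$ be the permutation character of $S_n$ on the cosets of the Young subgroup $S_\nu=S_{\nu_1}\times S_{\nu_2}\times\cdots$, and let $K_{\la\nu}$ be the multiplicity of $\chi^\la$ in $\xi^\nu$. We quote one textbook fact, which is part of the construction of the $\chi^\la$ (see \cite[Section 2.2]{JK}):
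$$K_{\nu\nu}=1,\qquad K_{\la\nu}=0\quad\text{for }\la<\nu\:.$$
Thus $K=(K_{\la\nu})$ is integral and lower unitriangular.

The main theorem of \cite{BO} is the case $Q=\{\mu\mid\mu<\al\}$ of the following result.

\begin{theorem}\label{thm:main}
Let $Q\subseteq P(n)$ be closed. Then the characters $\chi^\la$, $\la\in Q$, are a basic set on the classes of cycle type in $Q$, and
$$\det X_Q=a_Q\:.$$
\end{theorem}

\begin{proof}
Let $T_{\mu\nu}$ be the proportion of elements of $S_\nu$ having cycle type $\mu$. It is zero unless $\mu$ refines $\nu$. An element of $S_\nu$ has type $\nu$ exactly when it is a full cycle in each factor, and $S_m$ contains $(m-1)!$ full cycles, so $T_{\nu\nu}=1/a_\nu$. Hence $T_Q$ is triangular with determinant $1/a_Q$.

As $Q$ is closed, Frobenius reciprocity gives, for all $\la\in P(n)$ and $\nu\in Q$,
$$K_{\la\nu}=\frac1{|S_\nu|}\sum_{g\in S_\nu}\chi^\la(g)=\sum_{\mu\in Q}\chi^\la_\mu\,T_{\mu\nu}\:.$$
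Thus $\bar X_Q=\bar K_QT_Q^{-1}$, and Lemma~\ref{lem:tri} yields both assertions.
\end{proof}

\begin{example}
Take $n=5$ and $\al=(3,1^2)$, so that $Q$ consists of $(1^5)$, $(2,1^3)$ and $(2^2,1)$. The first four rows of $\bar X_QT_Q=\bar K_Q$ are
$$
\begin{pmatrix}1&-1&1\\4&-2&0\\5&-1&1\\6&0&-2\end{pmatrix}
\begin{pmatrix}1&1/2&1/4\\0&1/2&1/2\\0&0&1/4\end{pmatrix}
=\begin{pmatrix}1&0&0\\4&1&0\\5&2&1\\6&3&1\end{pmatrix}.
$$
The top three rows give $\det X_Q=8$. Expanding the last row on the right in terms of the others gives
$\chi^{(3,1^2)}=-3\chi^{(1^5)}+\chi^{(2,1^3)}+\chi^{(2^2,1)}$ on the three classes.
\end{example}

We turn to the complementary submatrix. For $Q=\{\mu\mid\mu<\al\}$, the next theorem is \cite[Theorem 3.1 and Corollary 3.2]{BO}. The argument is essentially the one given there, and the count of fixed points is that of \cite[Corollary 11]{BOS}. We write $\Delta(\cdots)$ for a diagonal matrix and $\Sm(A)$ for the Smith normal form of~$A$.

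\begin{theorem}\label{thm:large}
Let $Q\subseteq P(n)$ be closed, with complement $Q'$. Then the characters $\chi^\la$, $\la\in Q'$, are a basic set on the classes of cycle type in $Q'$, and so are the characters $\xi^\la$, $\la\in Q'$. Moreover,
$$\det X_{Q'}=b_{Q'},\qquad \Sm(X_{Q'})=\Sm\bigl(\Delta(b_\mu;\mu\in Q')\bigr)\:.$$
\end{theorem}

\begin{proof}
Put $\Xi=(\xi^\nu_\mu)_{\nu,\mu}$. Then $X=L\Xi$, where $L=(K^t)^{-1}$ is integral and unitriangular. The value $\xi^\nu_\mu$ counts the ordered set partitions of $\{1,\ldots,n\}$, with block sizes $\nu_1,\nu_2,\ldots$, whose blocks are unions of cycles of a given permutation of type $\mu$. Forgetting the order of the blocks gives $\xi^\nu_\mu=b_\nu R_{\nu\mu}$, where $R_{\nu\mu}$ is an integer, $R_{\nu\nu}=1$, and $R_{\nu\mu}=0$ unless $\mu$ refines $\nu$. In particular, $R$ is unitriangular, and $\xi^\nu_\mu=0$ for $\nu\in Q$, $\mu\in Q'$. Therefore
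$$\bar X_{Q'}=\bar L_{Q'}\,\Xi_{Q'},\qquad \Xi_{Q'}=\Delta(b_\mu;\mu\in Q')\,R_{Q'}\:.$$
Lemma~\ref{lem:tri} gives the first basic set, the determinant, and $X_{Q'}=L_{Q'}\Xi_{Q'}$. The remaining assertions follow because $L_{Q'}$ and $R_{Q'}$ are unimodular.
\end{proof}

The Cartan determinants of \cite[Theorem 3.7]{BO} now follow as they do in that paper.

\begin{cor}\label{cor:cartan}
Let $Q\subseteq P(n)$ be closed, with complement $Q'$, and let $C(Q)$ and $C(Q')$ be the Cartan matrices of the two basic sets of irreducible characters. Then
$$\det C(Q)=\frac{b_Q}{a_Q}=\frac{a_{Q'}}{b_{Q'}}=\det C(Q')\:.$$
\end{cor}

\begin{proof}
Write $\bar X_Q=DX_Q$. By column orthogonality,
$$X_Q^t\,C(Q)\,X_Q=\bar X_Q^t\bar X_Q=\Delta(z_\mu;\mu\in Q)\:.$$
So $\det C(Q)=a_Qb_Q/a_Q^2$, and similarly $\det C(Q')=a_{Q'}b_{Q'}/b_{Q'}^2$. Applying Theorem~\ref{thm:main} to $P(n)$ and Theorem~\ref{thm:large} to $\emptyset$ gives $a_{P(n)}=\det X=b_{P(n)}$, which is the middle equality.
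\end{proof}

\section{Divisibility of the $b$-numbers by the $a$-numbers}\label{sec:arith}

Cartan matrices are integral, so Corollary~\ref{cor:cartan} shows that $a_Q$ divides $b_Q$. Bessenrodt and Olsson ask for a combinatorial proof when $Q=\{\mu\mid\mu<\al\}$, and give one by generating functions for $k$-bounded partitions \cite[Sections 3 and 4]{BO}. The proof below covers all closed sets. It combines their way of counting prime factors with a splitting of parts in the manner of Glaisher; compare the involution in \cite[proof of Theorem 4]{O}.

\begin{prop}
If $Q\subseteq P(n)$ is closed, then $a_Q\mid b_Q$.
\end{prop}

\begin{proof}
Fix a prime $p$, with valuation $v_p$, and let $r,s,t$ range over the positive integers. A part $i$ has the form $rp^s$ in exactly $v_p(i)$ ways, and $v_p(m!)=\sum_s\lfloor m/p^s\rfloor$. Hence
\begin{align*}
v_p(a_Q)&=\sum_{r,s,t}\bigl|\{\mu\in Q\mid m_{rp^s}(\mu)\ge t\}\bigr|\:,\\
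v_p(b_Q)&=\sum_{r,s,t}\bigl|\{\mu\in Q\mid m_r(\mu)\ge tp^s\}\bigr|\:.
\end{align*}
For fixed $r,s,t$, replace $t$ parts $rp^s$ by $tp^s$ parts $r$. As $Q$ is closed, this maps the first set into the second, and the map is injective. Thus $v_p(a_Q)\le v_p(b_Q)$.
\end{proof}

\section{An application to $k$-Schur functions}\label{sec:kschur}

Let $P^{(k)}$ be the closed set of partitions of $n$ with all parts at most $k$. The $k$-Schur functions $s^{(k)}_\la$, $\la\in P^{(k)}$, are related to the complete symmetric functions by
\begin{equation}\label{eq:LM}
h_\nu=\sum_{\la\in P^{(k)}}K^{(k)}_{\la\nu}\,s^{(k)}_\la\qquad(\nu\in P^{(k)}),
\end{equation}
where the matrix $K^{(k)}$ is integral and lower unitriangular \cite[(6) and (7)]{LM}. As in \cite{BO}, define $\tilde\X^{(k)}=(\tilde\chi^{(k)}_{\la,\mu})_{\la,\mu\in P^{(k)}}$ by the power sum expansion
$$s^{(k)}_\la=\sum_{\mu\in P^{(k)}}z_\mu^{-1}\,\tilde\chi^{(k)}_{\la,\mu}\,p_\mu\:.$$
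The following formula was observed in tables and left unexplained in \cite[Section 6]{BO}. The choice $\al=(1^n)$ gives the whole matrix.

\begin{theorem}
Let $\al\in P^{(k)}$ and $J=\{\mu\in P^{(k)}\mid\mu\ge\al\}$. Then
$$\Sm\bigl((\tilde\X^{(k)})_J\bigr)=\Sm\bigl(\Delta(b_\mu;\mu\in J)\bigr)\:.$$
\end{theorem}

\begin{proof}
We have $h_\nu=\sum_\mu z_\mu^{-1}\xi^\nu_\mu p_\mu$ by \cite[Corollary 7.18.3]{EC2}. Comparing coefficients in \eqref{eq:LM} gives $\tilde\X^{(k)}=M\,\Xi_{P^{(k)}}$, where $M$ is the inverse transpose of $K^{(k)}$. Since $\xi^\nu_\mu=0$ for $\nu<\al\le\mu$, we obtain, with $R$ as in the proof of Theorem~\ref{thm:large},
$$(\tilde\X^{(k)})_J=M_J\,\Xi_J=M_J\,\Delta(b_\mu;\mu\in J)\,R_J\:.$$
Both outer factors are integral and unitriangular.
\end{proof}

\end{document}
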